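\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\StMat}{\mathbf{StMat}}
\newcommand{\Dis}{\mathcal{D}_{\le}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spl}[1]{{\triangleleft}^{#1}}
\newcommand{\mrg}{{\triangleright}}
\newcommand{\bang}{{!}}
\newcommand{\cob}{{?}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Tapes as Stochastic Matrices, via Coproducts Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Probabilistic tapes over a category $\C$ are defined by generators and
equations. Bonchi and Cioffo proved that they form the free convex biproduct
category on $\C$, and that this category is isomorphic to that of stochastic
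matrices of subdistributions of arrows of $\C$. The hard step of their proof is
to establish convex products in the syntax. We give a short proof that omits
this step: the tape axioms express only finite coproducts and enrichment over
pointed convex algebras, and the matrices are free for that structure. Convex
products are then read off the matrices.
\end{abstract}

\section{Introduction}

Tape diagrams~\cite{BDS} depict the arrows of categories that have two monoidal
products, $\otimes$ and $\oplus$. In their probabilistic version~\cite{BCDD},
string diagrams travel inside tapes, which may merge, split at random, or stop.
Such a language is most useful when one can tell which diagrams its equations
identify.

Bonchi and Cioffo~\cite{BC} answered this question. Let $\T(\C)$ be the
category of tapes filled with arrows of an arbitrary category $\C$, and let
$\StMat(\C^+)$ be the category of stochastic matrices whose entries are
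subdistributions of arrows of $\C$. Their main result has three parts:
\begin{enumerate}
\item[(a)] $\T(\C)$ is a convex biproduct category;
\item[(b)] it is the free such category on $\C$;
\item[(c)] it is isomorphic to $\StMat(\C^+)$.
\end{enumerate}
These are proved in the order listed. For (a), tapes are put into normal forms,
scalar multiplication is shown to be cancellative, and uniqueness of convex
pairings follows by case analysis. For (b), the tape axioms are derived from
the universal property of convex products. For (c), one builds a second
adjunction, for matrices over enriched categories, and invokes uniqueness of
adjoints. The extended version~\cite{BCext} keeps this route and shortens
several steps by means of an analogue of Fox's theorem.

\medskip

We prove (c) first, and without convex products. The point is that the random
split of a tape is a convex combination of coproduct injections:
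\[ \spl{p} \;=\; \iota_1 +_p \iota_2 . \]
Under this reading, the axioms for splits become the laws of enrichment over
pointed convex algebras (Lemma~\ref{lem:dict}). This gives a functor from tapes
to matrices. In the other direction, a column of a stochastic matrix is a
\emph{single} subdistribution, on pairs of a row and an arrow of $\C$, and so
is an element of a free algebra. This gives a functor from matrices to any
enriched category with finite coproducts (Theorem~\ref{thm:free}), in
particular to tapes. The two functors are inverse because their composites fix
generators (Theorem~\ref{thm:iso}).

Part (a) then reduces to stacking two matrices, and (b) is a special case of
Theorem~\ref{thm:free}. No normal form for tapes, no cancellativity and no
second adjunction is needed. The proof rests on two classical facts, both also
used in~\cite{BC}: Fox's theorem, and the description of free pointed convex
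algebras, which we reprove in the appendix.

\emph{Synopsis.} Section~\ref{sec:pca} fixes the algebraic background. The
proof occupies Sections~\ref{sec:cop}--\ref{sec:syn}, which treat splits,
matrices and tapes in turn. Two further sections recover the applications
of~\cite{BC}: Section~\ref{sec:rig} identifies $\otimes$ with the Kronecker
product, and Section~\ref{sec:bool} derives completeness for probabilistic
Boolean tapes.

\section{Free Pointed Convex Algebras}\label{sec:pca}

Categories are locally small, and $f;g$ means $f$ followed by $g$.

A \emph{pointed convex algebra} (pca) is a set with an element $\star$ and
binary operations $+_p$, for $p\in(0,1)$, such that
\begin{equation}\label{eq:pca}
(x+_q y)+_p z = x+_{\tilde p}(y+_{\tilde q}z),\qquad
x+_p y = y+_{1-p}x,\qquad x+_p x=x,
\end{equation}
where $\tilde p=pq$ and $\tilde q=p(1-q)/(1-pq)$. Morphisms preserve $\star$
and every $+_p$.

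Let $\Dis(X)$ be the set of finitely supported functions $d\colon X\to[0,1]$
whose \emph{mass} $|d|=\sum_x d(x)$ is at most $1$. It is a pca, with
$\star=0$ and $d+_pe=pd+(1-p)e$. Write $\delta_x$ for the point mass at $x$.
The next lemma is classical (see~\cite{Stone,Fritz}) and is proved in
Appendix~\ref{app:pca}.

\begin{lemma}\label{lem:pca}
$\Dis(X)$ is the free pca on $X$: every function from $X$ to a pca extends
uniquely, along $x\mapsto\delta_x$, to a pca morphism out of $\Dis(X)$.
\end{lemma}

In any pca, $\sum_{i=1}^n p_i\cdot a_i$ denotes the image of
$(p_i)_i\in\Dis(\{1,\dots,n\})$ under the extension of $i\mapsto a_i$. It is
computed by a term in $+_p$ and $\star$ that depends only on the weights. The
case $n=1$ defines $p\cdot a$ for $p\in[0,1]$.

We call a category \emph{enriched} if its homsets are pcas and all the maps
$e;-$ and $-;h$ are pca morphisms. A functor is \emph{enriched} if it is a pca
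morphism on each homset. The category $\C^+$ has the objects of $\C$, homsets
$\Dis(\C[U,V])$, identities $\delta_{\id}$, and composition
$(d;e)(h)=\sum_{f;g=h}d(f)e(g)$. This composition is bilinear, and
$|d;e|=|d|\,|e|$.

\section{Enriched Categories with Coproducts}\label{sec:cop}

A strict symmetric monoidal category $(\D,\oplus,0,\sigma)$ has \emph{natural
and coherent monoids} if it is equipped with commutative monoids
$\mrg_X\colon X\oplus X\to X$, $\cob_X\colon 0\to X$ such that, for all $X,Y$
and $f\colon X\to Y$,
\begin{gather*}
\mrg_X;f=(f\oplus f);\mrg_Y,\qquad \cob_X;f=\cob_Y,\qquad
\mrg_0=\cob_0=\id_0,\\
\mrg_{X\oplus Y}=(\id\oplus\sigma_{Y,X}\oplus\id);(\mrg_X\oplus\mrg_Y),\qquad
\cob_{X\oplus Y}=\cob_X\oplus\cob_Y .
\end{gather*}
Fox's theorem~\cite{Fox} says that such monoids exist exactly when the
symmetric monoidal structure is given by finite coproducts. In that case $0$
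is initial, the injections are $\iota_1=\id\oplus\cob$ and
$\iota_2=\cob\oplus\id$, copairing is $[f,g]=(f\oplus g);\mrg$, and
\begin{equation}\label{eq:fox}
f\oplus g=[f;\iota_1,\;g;\iota_2],\qquad \sigma=[\iota_2,\iota_1],\qquad
\mrg=[\id,\id].
\end{equation}
We then call $\D$ a \emph{strict coproduct category}, and we also write
$\iota_i$ for the injections into a sum of several objects. A functor between
such categories is \emph{strict} if it preserves $0$, sums of objects and
injections on the nose. It then preserves $\cob$ and copairings, hence also
$\oplus$, $\sigma$ and $\mrg$ by~\eqref{eq:fox}.

\emph{Natural and coherent co-pcas}~\cite{BC} on $\D$ are arrows
$\spl{p}_X\colon X\to X\oplus X$, for $p\in(0,1)$, and $\bang_X\colon X\to0$
satisfying
\begin{gather}
\spl{p};(\spl{q}\oplus\id)=\spl{\tilde p};(\id\oplus\spl{\tilde q}),\qquad
\spl{p};\sigma=\spl{1-p},\qquad \spl{p};\mrg=\id,\label{eq:copca}\\
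f;\spl{p}_Y=\spl{p}_X;(f\oplus f),\label{eq:nat}\\
\spl{p}_{X\oplus Y}=(\spl{p}_X\oplus\spl{p}_Y);
  (\id\oplus\sigma_{X,Y}\oplus\id),\label{eq:coh}\\
f;\bang_Y=\bang_X,\qquad \bang_{X\oplus Y}=\bang_X\oplus\bang_Y,\qquad
\spl{p}_0=\bang_0=\id_0.\label{eq:zero}
\end{gather}

\begin{lemma}\label{lem:dict}
Let $\D$ be a strict coproduct category.
\begin{enumerate}
\item If $\D$ has natural and coherent co-pcas, then $f+_pg=\spl{p};[f,g]$ and
$\star=\bang;\cob$ make $\D$ enriched, and
\begin{equation}\label{eq:key}
\spl{p}_X=\iota_1+_p\iota_2,\qquad \bang_X=\star .
\end{equation}
\item If $\D$ is enriched, then \eqref{eq:key} defines natural and coherent
co-pcas.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Postcomposing the three equations \eqref{eq:copca} with $[x,y,z]$, $[y,x]$
and $x$, respectively, gives the three laws~\eqref{eq:pca} for parallel arrows
$x,y,z$. The map $-;h$ is a pca morphism because $[f,g];h=[f;h,\;g;h]$ and
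$\cob;h=\cob$. The map $e;-$ is one by \eqref{eq:nat} and $e;\bang=\bang$.
Finally, \eqref{eq:key} holds because $[\iota_1,\iota_2]=\id$ and
$\cob_0=\id_0$.

2. Since $0$ is initial, $\id_0=\star$. So every $f\colon X\to0$ equals
$f;\star=\star$, which proves~\eqref{eq:zero}. Expanding
$\spl{p};h=(\iota_1;h)+_p(\iota_2;h)$ turns \eqref{eq:copca} and
\eqref{eq:nat} into
\begin{gather*}
(\iota_1+_q\iota_2)+_p\iota_3
  =\iota_1+_{\tilde p}(\iota_2+_{\tilde q}\iota_3),\qquad
\iota_2+_p\iota_1=\iota_1+_{1-p}\iota_2,\\
\id+_p\id=\id,\qquad
f;(\iota_1+_p\iota_2)=(f;\iota_1)+_p(f;\iota_2),
\end{gather*}
all of which hold by enrichment. The two sides of \eqref{eq:coh} have type
$X\oplus Y\to X\oplus Y\oplus X\oplus Y$. Both restrict to $\iota_1+_p\iota_3$
on $X$ and to $\iota_2+_p\iota_4$ on $Y$, so they are equal. \qed
\end{proof}

The following notion is needed only to state the results.

\begin{definition}[\cite{BC}]\label{def:cb}
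In an enriched category, arrows $\pi_i\colon Z\to X_i$ $(1\le i\le n)$ form a
\emph{convex product} if, given $f_i\colon A\to X_i$ and $p_i\ge0$ with
$\sum_ip_i\le1$, exactly one $h\colon A\to Z$ satisfies $h;\pi_i=p_i\cdot f_i$
for all $i$. This $h$ is written $\langle f_1,\dots,f_n\rangle_{\vec p}$.

A \emph{convex biproduct category} is an enriched category with a zero object
and binary coproducts, each of which carries a convex product with
$\iota_i;\pi_i=\id$ and $\iota_i;\pi_j=\star$ for $i\ne j$. \emph{Morphisms}
are enriched functors that preserve finite coproducts.
\end{definition}

\section{The Universal Property of Stochastic Matrices}\label{sec:mat}

Fix a category $\C$ and abbreviate $\StMat(\C^+)$ to $\Sm$. Its objects are
finite words of objects of $\C$. We use $U,V$ for letters and $P,Q,R$ for
words. An arrow $M\colon U_1\cdots U_n\to V_1\cdots V_m$ is an $m\times n$
matrix with
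\[ M_{ji}\in\Dis(\C[U_i,V_j]),\qquad
   \textstyle\sum_j|M_{ji}|\le1\quad\text{for every column }i. \]
Composition is $(M;N)_{ki}=\sum_jM_{ji};N_{kj}$, the sum being pointwise. The
bound on columns is preserved because masses multiply, and the category laws
follow from bilinearity, as for ordinary matrices.

\begin{remark}
In~\cite{BC}, an entry is a pair $(p_{ji},f_{ji})$ of a weight and an arrow of
$\C^+$, with $\sum_jp_{ji}\le1$, and matrices with the same products
$M_{ji}=p_{ji}\cdot f_{ji}$ are identified. This is the same category. The
products satisfy our bound, and each of our matrices arises by taking
$p_{ji}=|M_{ji}|$ and $f_{ji}=M_{ji}/p_{ji}$ (or $\star$ if $p_{ji}=0$). The
two compositions agree by bilinearity.
\end{remark}

\begin{proposition}\label{prop:mat}
$\Sm$ is a strict coproduct category and a convex biproduct category, with
convex products of every finite arity.
\end{proposition}

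\begin{proof}
The entrywise pca operations make $\Sm$ enriched. The bound is imposed on each
column separately, so concatenation of words is a coproduct, with copairing
given by placing matrices side by side. On arrows, $\oplus$ is the block
diagonal sum, which is strict. The empty word is a zero object.

Let $\pi_i\colon Q_1\oplus\dots\oplus Q_n\to Q_i$ be the block row with $\id$
in place $i$ and $\star$ elsewhere. Then $H;\pi_i$ is the $i$-th block of rows
of $H$, which gives the required values of $\iota_j;\pi_i$. It also shows that
the only candidate for $\langle M_1,\dots,M_n\rangle_{\vec p}$ is the vertical
stack of the $p_i\cdot M_i$. Its columns have mass at most $\sum_ip_i\le1$, so
it is an arrow. \qed
\end{proof}

Let $\eta\colon\C\to\Sm$ be the functor sending $c$ to the $1\times1$ matrix
$(\delta_c)$. A \emph{path} from $U$ to $Q=V_1\cdots V_m$ is an arrow
$\eta c;\iota_j$ with $c\colon U\to V_j$. It is the column with $\delta_c$ in
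row $j$ and $\star$ elsewhere. The bound on columns says precisely that, as
pcas,
\[ \Sm[U,Q]\;\cong\;\Dis\Bigl(\,\coprod_j\C[U,V_j]\Bigr), \]
with paths corresponding to point masses. So, by Lemma~\ref{lem:pca},
\begin{equation}\label{eq:paths}
\Sm[U,Q]\text{ is the free pca on the paths from $U$ to $Q$.}
\end{equation}

\begin{theorem}\label{thm:free}
Let $\D$ be an enriched category with finite coproducts and $F\colon\C\to\D$ a
functor. For each word $P=U_1\cdots U_n$ choose a coproduct
$(\kappa_i\colon FU_i\to F^\sharp P)_i$, with $\kappa_1=\id$ if $n=1$. Then
$P\mapsto F^\sharp P$ extends to a unique enriched functor
$F^\sharp\colon\Sm\to\D$ such that
\[ F^\sharp(\eta c;\iota_j)=Fc;\kappa_j\qquad\text{for all paths.} \]
This functor preserves finite coproducts. It is strict if $\D$ is a strict
coproduct category and the chosen coproducts are its sums $\bigoplus_iFU_i$.
\end{theorem}

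\begin{proof}
By~\eqref{eq:paths}, the values on paths determine a unique pca morphism
$F^\sharp$ on each $\Sm[U,Q]$. In particular $F^\sharp\iota_i=\kappa_i$, so on
a general arrow $M$ we are forced to define $F^\sharp$ by
\begin{equation}\label{eq:columns}
\kappa_i;F^\sharp M=F^\sharp(\iota_i;M)\qquad\text{for all }i.
\end{equation}
This proves uniqueness. Precomposing with the $\kappa_i$ shows that $F^\sharp$
preserves identities, $+_p$ and $\star$.

We check that $F^\sharp(M;N)=F^\sharp M;F^\sharp N$. By~\eqref{eq:columns} we
may assume that $M$ has one column. Both sides are pca morphisms in $M$, so
by~\eqref{eq:paths} we may assume that $M=\eta c;\iota_j$. Put
$N'=\iota_j;N$. By~\eqref{eq:columns}, the equation now reads
\[ F^\sharp(\eta c;N')=Fc;F^\sharp N'. \]
Both sides are pca morphisms in the column $N'$, so we may assume that
$N'=\eta d;\iota_k$. Then both sides equal $F(c;d);\kappa_k$.

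The object $F^\sharp0$ is an empty coproduct. By~\eqref{eq:columns},
$F^\sharp$ sends $P\to P\oplus Q\leftarrow Q$ to the canonical maps from the
coproducts over the letters of $P$ and of $Q$ into the coproduct over the
letters of $P\oplus Q$. These maps form a coproduct, and in the strict case
they are $\iota_1$ and $\iota_2$. \qed
\end{proof}

\section{The Isomorphism between Tapes and Matrices}\label{sec:syn}

The category $\T(\C)$ of~\cite{BC} has the same objects as $\Sm$. Its arrows
are the well-typed terms built with $;$ and $\oplus$ from
\[ \id_0,\quad \id_U,\quad \sigma_{U,V},\quad \mrg_U,\quad \cob_U,\quad
   \spl{p}_U,\quad \bang_U,\quad
   \overline c\colon U\to V\ \ (c\in\C[U,V]). \]
The structural arrows are extended from letters to words by the coherence
equations. Terms are taken modulo the laws of strict symmetric monoidal
categories, those of natural and coherent monoids and co-pcas, and
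$\overline{\id}=\id$, $\overline{c;d}=\overline c;\overline d$. Thus $\T(\C)$
is a strict coproduct category, and it is enriched by Lemma~\ref{lem:dict}.1.

A functor $G\colon\C\to\C'$ acts on tapes by relabelling, which defines
$\T(G)$. It acts on matrices by pushing each entry forward along $G$.

\begin{theorem}\label{thm:iso}
For every category $\C$ there is a strict, enriched, identity-on-objects
isomorphism $\Phi\colon\T(\C)\to\StMat(\C^+)$ with $\Phi\overline c=\eta c$.
It is natural in $\C$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:mat} and Lemma~\ref{lem:dict}.2, all the defining
equations of $\T(\C)$ hold in $\Sm$ when $\overline c$ is read as $\eta c$.
Evaluating terms therefore gives a strict functor $\Phi$. It is enriched, since
\[ \Phi(f+_pg)=(\iota_1+_p\iota_2);[\Phi f,\Phi g]=\Phi f+_p\Phi g,\qquad
   \Phi(\star)=\star;\cob=\star . \]
Theorem~\ref{thm:free}, applied to $c\mapsto\overline c$, gives a strict,
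enriched, identity-on-objects functor $\Psi\colon\Sm\to\T(\C)$ with
$\Psi(\eta c)=\overline c$.

The composite $\Psi;\Phi$ is enriched and fixes all objects and paths. It is
the identity, by uniqueness in Theorem~\ref{thm:free}.

The composite $\Phi;\Psi$ fixes all objects and every $\overline c$. Being
strict, it preserves $\oplus$ and fixes $\sigma$, $\mrg$ and $\cob$. Being also
enriched, it fixes $\spl{p}$ and $\bang$ by~\eqref{eq:key}. Hence it fixes
every term.

Finally, the two sides of the naturality square for $G$ preserve $;$ and
$\oplus$ and agree on generators. \qed
\end{proof}

\begin{corollary}\label{cor:cb}
$\T(\C)$ is a convex biproduct category, and $\Phi$ is an isomorphism of such
categories. Every finite sum is a convex product, with
$\pi_i=\bang\oplus\id\oplus\bang$ and
\[ \textstyle\langle t_1,\dots,t_n\rangle_{\vec p}
   =\spl{\vec p};\bigoplus_it_i,\qquad
   \text{where }\spl{\vec p}=\sum_ip_i\cdot\iota_i . \]
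\end{corollary}

\begin{proof}
$\Phi$ sends these arrows to the projections and the stacked matrix of
Proposition~\ref{prop:mat}. \qed
\end{proof}

\begin{corollary}\label{cor:adj}
Let $\D$ be a convex biproduct category. Every functor $F\colon\C\to\D$
extends along $c\mapsto\overline c$ to a morphism $\T(\C)\to\D$, and:
\begin{enumerate}
\item if $\D$ is strict, exactly one extension is strict;
\item any two extensions are related by a unique natural isomorphism whose
components at objects of $\C$ are identities.
\end{enumerate}
In particular, $\T$ is left adjoint to the forgetful functor from strict convex
biproduct categories and strict morphisms to categories.
\end{corollary}

\begin{proof}
Replace $\T(\C)$ by $\Sm$. Theorem~\ref{thm:free} gives existence. It also
shows that any extension $H$ is the functor $F^\sharp$ for the choice
$\kappa_i=H\iota_i$. Strictness fixes this choice, which proves~1.

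For~2, let $H$ and $H'$ be extensions. Naturality forces $\theta_P\colon HP\to
H'P$ to be the isomorphism with $H\iota_i;\theta_P=H'\iota_i$. By
\eqref{eq:columns} and \eqref{eq:paths}, it suffices to check
$HM;\theta_Q=\theta_P;H'M$ when $M$ is a path $\eta c;\iota_j$. Then both sides
are $Fc;H'\iota_j$. \qed
\end{proof}

This completes the proof of (a), (b) and (c). Item~1 is the adjunction in the
strict setting adopted in~\cite{BC}. Item~2 is the form it takes for arbitrary
morphisms, whose value at a sum is determined only up to isomorphism.

\section{Tapes of String Diagrams}\label{sec:rig}

Let $\C$ be the category of string diagrams of a monoidal theory, with tensor
$\otimes$. Then $\T(\C)$ is a rig category~\cite[Theorem~27]{BCDD}, whose
second product is defined as follows. For words $P=\bigoplus_iU_i$ and
$R=\bigoplus_kW_k$, the word $P\otimes R$ lists the $U_i\otimes W_k$ in
lexicographic order. For $s\colon P\to Q$ and
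$t\colon R\to R'=\bigoplus_lW'_l$,
\[ s\otimes t=\Bigl(\bigoplus_i\T(U_i\otimes-)(t)\Bigr);\rho_P;
   \Bigl(\bigoplus_l\T(-\otimes W'_l)(s)\Bigr);\rho_Q^{-1}. \]
Here the distributor $\rho_P\colon P\otimes R'\to\bigoplus_lP\otimes W'_l$ is
the permutation of summands that regroups them by their second index. Extend
$\otimes$ bilinearly from $\C$ to $\C^+$.

\begin{corollary}
If $\Phi s=M$ and $\Phi t=N$, then
$\Phi(s\otimes t)_{(j,l),(i,k)}=M_{ji}\otimes N_{lk}$. Hence $\StMat(\C^+)$ is
a rig category under direct sum and Kronecker product, and $\Phi$ is an
isomorphism of rig categories.
\end{corollary}

\begin{proof}
By naturality of $\Phi$, the first factor of $s\otimes t$ has entries
$\id\otimes N_{lk}$ from $(i,k)$ to $(i,l)$, and $\star$ elsewhere. The
composite of the other three has entries $M_{ji}\otimes\id$ from $(i,l)$ to
$(j,l)$, and $\star$ elsewhere. Multiplying gives
$(\id\otimes N_{lk});(M_{ji}\otimes\id)=M_{ji}\otimes N_{lk}$. The structural
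isomorphisms are transported along $\Phi$. \qed
\end{proof}

\section{Probabilistic Boolean Tapes}\label{sec:bool}

Let $\B$ be the category of Boolean circuits, on one sort $A$, modulo the
axioms of Boolean algebra. Its arrows $A^n\to A^m$ correspond bijectively to
functions $2^n\to2^m$~\cite{PTSZ}. We identify tapes in $\T(\B)$ with their
matrices.

The semantics $\sem{-}$ of~\cite[Example~30]{BCDD} sends tapes to substochastic
kernels. It is an enriched rig functor that preserves coproducts and sends
each circuit to the function it computes. So $\sem{M}$ is the kernel with
blocks
\begin{equation}\label{eq:sem}
\sem{M_{ji}}(y\mid x)=\sum_{f\,:\,f(x)=y}M_{ji}(f),
\end{equation}
since, by~\eqref{eq:paths}, this need only be checked on paths. In particular,
$\sem{M_{ji}}(-\mid x)$ has mass $|M_{ji}|$ for every $x$. Call
$t\colon A^n\to A^m$ \emph{total} if $|t|=1$.

For $t\colon A^{n+1}\to A^m$ and a Boolean constant $b$, put
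$t_b=(\overline b\otimes\id);t$. The multiplexer law used in~\cite{BC} is
\begin{equation}\label{eq:mux}
t=\bigl(\id_A\otimes(\overline{\mathit{copy}};(t_1\otimes t_0))\bigr);
  \overline{\mathit{mux}},
\end{equation}
where $\mathit{copy}(x)=(x,x)$ and $\mathit{mux}(b,y_1,y_0)=y_b$. Let $\sim$
be the congruence, for $;$, $\oplus$ and $\otimes$, generated
by~\eqref{eq:mux} for total $t$.

\begin{remark}\label{rem:total}
The right side of \eqref{eq:mux} runs both branches and discards one output,
so it denotes $|t|\cdot\sem t$. The law is therefore sound for total $t$ and
unsound when $0<|t|<1$. It is stated for all $t$ in~\cite{BC}. Completeness
for our smaller congruence implies completeness for that one.
\end{remark}

\begin{corollary}
For all $M,N\colon P\to Q$ in $\T(\B)$, $M\sim N$ if and only if
$\sem M=\sem N$.
\end{corollary}

\begin{proof}
Soundness follows from Remark~\ref{rem:total}. For completeness, first let
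$s,t\colon A^n\to A^m$ be total with $\sem s=\sem t$, and argue by induction on
$n$, as in~\cite{BC}. If $n=0$, then $s=t$ by~\eqref{eq:sem}. Otherwise $s_b$
and $t_b$ are total and have equal semantics. So $s_b\sim t_b$ for $b=0,1$, and
$s\sim t$ by~\eqref{eq:mux}.

Now let $\sem M=\sem N$. The entries $M_{ji}$ and $N_{ji}$ have the same
semantics, hence the same mass $r_{ji}$. If $r_{ji}>0$, the total tapes
$s_{ji}=M_{ji}/r_{ji}$ and $t_{ji}=N_{ji}/r_{ji}$ have the same semantics, so
$s_{ji}\sim t_{ji}$. Convex sums and copairings are built from $;$, $\oplus$
and constants, so they respect $\sim$. Summing over the $j$ with $r_{ji}>0$
gives
\[ \textstyle \iota_i;M=\sum_jr_{ji}\cdot(s_{ji};\iota_j)\;\sim\;
   \sum_jr_{ji}\cdot(t_{ji};\iota_j)=\iota_i;N, \]
and copairing over $i$ gives $M\sim N$. \qed
\end{proof}

\section{Conclusion}

Tapes and stochastic matrices coincide because both are obtained by freely
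adding finite coproducts and a pca enrichment. That the result has convex
products is a consequence. So are the two key lemmas of~\cite{BC}:
cancellativity is division by a positive real number, and decomposition is
normalisation of the entries of a column.

\emph{Related and future work.} The results reproved here are due to Bonchi and
Cioffo~\cite{BC}; our contribution is the route. The step-by-step comparison in
the introduction refers to~\cite{BC}. For~\cite{BCext} we compare only with the
outline given in its introduction, and its analogue of Fox's theorem may
overlap with Lemma~\ref{lem:dict}. Any proof of (c) by uniqueness of left
adjoints into convex biproduct categories must establish (a) beforehand, and
this is the step we avoid.

Our ingredients have precedents. Lemma~\ref{lem:dict} is an instance of the
classical correspondence between co-operations on an object and operations on
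the homsets out of it~\cite{Freyd}. The enrichment in its first part appears
in~\cite{BCDD,BC}. The formula
$\langle f,g\rangle_{p,1-p}=(f;\iota_1)+_p(g;\iota_2)$ is derived in~\cite{BC}
for convex biproduct categories, whereas we use it as a definition, where no
convex products are assumed. Theorem~\ref{thm:free} is modelled on the matrix
completion of additive category theory~\cite[Exercises VIII.2.5--6]{ML}.
Reduction to single columns is used in~\cite{BC}, and earlier in Fritz's
presentation of ordinary stochastic matrices~\cite{Fritz}. Circuits with
conditioning, which we do not treat, are axiomatised in~\cite{BCbool}.

We neither use nor reprove the auxiliary adjunction of~\cite{BC} for matrices
over an arbitrary enriched category. As defined there, that construction needs
a further hypothesis. Take one object and two arrows $\id$ and $\star$, with
$\id+_p\star=\star$. The column with two entries $(\frac12,\id)$ is identified
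with the column with two entries $(\frac12,\star)$, yet their composites with
$\mrg$ are $\id$ and $\star$. The problem does not arise for $\C^+$. It would
be useful to determine for which enriched categories the free completion under
coproducts still consists of matrices.

\appendix

\section{Appendix to Section~\ref{sec:pca}}\label{app:pca}

\begin{proof}[of Lemma~\ref{lem:pca}]
Put $Y=X\sqcup\{\star\}$, and identify $\Dis(X)$ with the finitely supported
probability distributions on $Y$ by assigning the missing mass to $\star$. A
term $t$ in the operations $+_p$, with leaves in $Y$, denotes such a
distribution $d_t$, whose support is the set of leaves of $t$. Every
distribution arises in this way, and the laws~\eqref{eq:pca} preserve $d_t$.
It remains to show that $d_t$ determines $t$ modulo these laws. We use
induction on the size of the support.

If the support is $\{y\}$, then $t=y$ by idempotency. Otherwise fix $y$ in the
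support. The map $(p,q)\mapsto(\tilde p,\tilde q)$ is a bijection of
$(0,1)^2$, with inverse $p=\tilde p+(1-\tilde p)\tilde q$, $q=\tilde p/p$, so
associativity can always be applied in either direction. Together with
commutativity, it lets us reorder and rebracket the leaves of $t$ at will, at
the cost of changing the parameters. Gather the occurrences of $y$ into one
subterm and collapse it by idempotency. This gives $t=y+_pt'$, where $y$ does
not occur in $t'$. Then $p=d_t(y)$ and $d_{t'}=(d_t-p\delta_y)/(1-p)$ are
determined by $d_t$. Since $d_{t'}$ has smaller support, it determines $t'$
modulo the laws. \qed
\end{proof}

\end{document}
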